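\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dotop}{\mathbin{\cdot'^{\,\mathrm{op}}_m}}

\begin{document}

\title[Operator forms of the VOYBE]{A short proof of the operator forms of the
vertex operator Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bai, Guo and Liu proved that a level-preserving map $T:W\to V$ from a module to
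a vertex operator algebra (VOA) is a strong relative Rota-Baxter operator (RBO)
exactly when its skewsymmetrization solves the vertex operator Yang-Baxter
equation (VOYBE) in $V\rtimes W'$. We give a short proof of this theorem, one
mode at a time. The three identities that define a strong relative RBO turn out
to be the blocks of a single Rota-Baxter identity for the coadjoint module of
$V\rtimes W'$. That module is read off from a normalized trilinear form, on which
the skewsymmetry and contragredient operations act as signed transpositions. The
description of skewsymmetric solutions by relative RBOs is proved along the way.
\end{abstract}

\subjclass[2020]{17B69, 17B38, 17B10}

\keywords{Vertex operator algebra, vertex operator Yang-Baxter equation,
Rota-Baxter operator, contragredient module, semidirect product}

\maketitle

\tableofcontents

\section{Introduction}

This note gives short and complete proofs of the two theorems of Bai, Guo and
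Liu~\cite{BGL} that relate the tensor form of the classical Yang-Baxter equation
for vertex operator algebras to its operator forms.

\subsection{Yang-Baxter equations and relative Rota-Baxter operators}

\subsubsection{Lie algebras}
The operator approach to the classical Yang-Baxter equation (CYBE) goes back to
Semenov-Tian-Shansky~\cite{S}. For a finite-dimensional Lie algebra
$\mathfrak g$, Kupershmidt~\cite{K} identified the skewsymmetric solutions with
the skewsymmetric relative Rota-Baxter operators (RBOs)
$\mathfrak g^*\to\mathfrak g$. Bai~\cite{B} then showed that a linear map
$M\to\mathfrak g$ from a finite-dimensional module is a relative RBO exactly
when its skewsymmetrization solves the CYBE in $\mathfrak g\rtimes M^*$.

\subsubsection{Vertex operator algebras}
Rota-Baxter operators on vertex operator algebras (VOAs) first appeared as the
$R$-matrices of Xu~\cite{X}; see~\cite{Al,BGLW} for later developments. The
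tensor equation was introduced in~\cite{BGL}. It has one component, the
$m$-vertex operator Yang-Baxter equation ($m$-VOYBE), for each $m\in\Z$.
Kupershmidt's theorem carries over unchanged~\cite[Theorem~2.14]{BGL}. In the
analog of Bai's theorem~\cite[Theorem~3.5]{BGL}, the map $T:W\to V$ must be a
\emph{strong} relative RBO: besides the Rota-Baxter identity, it must satisfy two
identities involving its transpose and two intertwining operators.

\subsection{The semidirect product theorem}

\subsubsection{The earlier proof}
The only earlier proof of this last theorem that we know is the one
in~\cite{BGL}. It expands the $m$-VOYBE in dual bases into nine sums, rewrites
them by six transfer identities, reindexes them, and dualizes two of the three
resulting groups. It does not use the analog of Kupershmidt's theorem.

\subsubsection{Our approach}
We obtain the second theorem from the first. The coadjoint module of
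$U=V\rtimes W'$ is $U'=V'\oplus W$, and the skewsymmetrization of $T$ corresponds
to the map
\[
R:V'\oplus W\to V\oplus W',\qquad f+u\mapsto Tu-T^*f .
\]
The Rota-Baxter identity for $R$ has two arguments, hence four blocks. One block
is trivial, and the other three are the conditions for $T$ to be strong.

What has to be checked is that the action of $U$ on $U'$ consists of the
intertwining operators used in~\cite{BGL}. All of these arise from $Y_V$ and
$Y_W$ by the skewsymmetry operation $\Omega$ and the contragredient operation
$A$, and the check comes down to
\begin{equation}\label{eq:S3}
\Omega^2=A^2=\id,\qquad \Omega A\Omega=A\Omega A.
\end{equation}
We insert factors $e^{\pm L(1)/2}$ into the matrix coefficients at $z=1$. Up to a
common sign, $\Omega$ and $A$ then just transpose two arguments, which
gives~\eqref{eq:S3}. No transfer identity or reindexing is needed.

\subsubsection{Sources of the ideas}
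The definitions and both theorems are those of~\cite{BGL}. Our proof of the first
theorem is the usual contraction argument, also used there, in a compact form.
For Lie algebras, the passage through the coadjoint module of the semidirect
product is found in Bai, Guo and Ni~\cite[Section~2.3]{BGN}. The operations
$\Omega$ and $A$ come from~\cite{FHL,HL}. Huang~\cite[Proposition~1.1]{H} proved,
by a longer direct calculation, that they generate an action of $S_3$ on
intertwining operators, so the relations~\eqref{eq:S3} are not new. Our
normalization is an algebraic version of the symmetric M\"obius coordinates at
$0,1,\infty$ that define the $SL(2,\C)$ cubic vertex of string field
theory~\cite{E}. None of these results is assumed below.

\subsection{Outline of the paper}
Section~\ref{s:voybe} fixes the definitions and treats skewsymmetric solutions
(Theorem~\ref{thm:one}). Section~\ref{s:semi} proves~\eqref{eq:S3}
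(Lemma~\ref{lm:S3}), computes the coadjoint module of $V\rtimes W'$
(Lemma~\ref{lm:coad}) and deduces the semidirect product theorem
(Theorem~\ref{thm:two}).

\smallskip
\noindent{\bf Conventions.} All vector spaces are complex. Pairings between a
space and its graded dual are written in either order. Statement numbers
in~\cite{BGL} refer to the first arXiv version.

\section{The tensor form and the coadjoint module}\label{s:voybe}

We begin with the two operations on vertex operators, then state the tensor and
operator equations and compare them.

\subsection{Homogeneous operators and modules}
By a {\bf graded space} we mean a space $M=\bigoplus_{n\in\Z}M(n)$, with
$\dim M(n)<\infty$ and $M(n)=0$ for $n\ll0$, that carries operators $L(1)$ and
$L(-1)$ of degrees $-1$ and $1$. We write $L(0)$ for the degree operator and
$\wt x=n$ for $x\in M(n)$. On the graded dual $M'=\bigoplus_n M(n)^*$, the
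operator $L(\pm1)$ is the transpose of $L(\mp1)$. Thus $M''=M$. Since $L(1)$ is
locally nilpotent, its exponentials act by finite sums.

A bilinear map $\Y:M\times N\to P((z))$, written
$\Y(x,z)y=\sum_m (x_my)z^{-m-1}$, is a {\bf homogeneous operator} if
\begin{equation}\label{eq:hom}
\la\xi,\Y(x,z)y\ra\in\C\,z^{\wt\xi-\wt x-\wt y}
\end{equation}
for all homogeneous $x\in M$, $y\in N$ and $\xi\in P'$. We call $x_my$ its
{\bf $m$-th product}. Define $\Omega\Y:N\times M\to P((z))$ and
$A\Y:M\times P'\to N'((z))$ by
\begin{align}
\la\xi,(\Omega\Y)(y,z)x\ra&:=\la e^{zL(1)}\xi,\Y(x,-z)y\ra,\label{eq:Om}\\
\la (A\Y)(x,z)\xi,y\ra&:=
\la\xi,\Y(e^{zL(1)}(-z^{-2})^{L(0)}x,z^{-1})y\ra.\label{eq:A}
\end{align}
The first formula says that $(\Omega\Y)(y,z)x=e^{zL(-1)}\Y(x,-z)y$. For
homogeneous arguments, each term on the right of~\eqref{eq:Om} is a multiple of
$z^{\wt\xi-\wt x-\wt y}$, and each term on the right of~\eqref{eq:A} is a
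multiple of $z^{\wt y-\wt x-\wt\xi}$. So $\Omega\Y$ and $A\Y$ are homogeneous.

Let $V$ be a VOA and $(W,Y_W)$ an ordinary $V$-module with integral weights. With
their Virasoro operators, $V$ and $W$ are graded spaces, and $Y_V$ and $Y_W$ are
homogeneous operators. We use two standard constructions, which are needed to
state the theorems.
\begin{enumerate}
\item The {\bf contragredient module} is $W'$ with $Y_{W'}:=AY_W$. Its Virasoro
operators $L(0)$ and $L(\pm1)$ are the ones just
specified~\cite[Section~5.2]{FHL}. For $W=V$ it is called the {\bf coadjoint
module}.
\item The {\bf semidirect product} $V\rtimes W$ is the VOA $V\oplus W$ with the
vacuum and Virasoro elements of $V$. Its vertex operator is $Y_V$ on $V\times V$,
$Y_W$ on $V\times W$, $\Omega Y_W$ on $W\times V$, and zero on
$W\times W$~\cite[Proposition~2.10]{L}.
\end{enumerate}

\subsection{The tensor equation and the Rota-Baxter identity}
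Let $U$ be a VOA and $m\in\Z$. For $x,y\in U$, put
\begin{align*}
x\cdot_m y&:=y_mx,\\
x\cdot'_m y&:=\Res_z z^m\,Y_U(e^{zL(1)}(-z^{-2})^{L(0)}x,z^{-1})y,\\
x\dotop y&:=\Res_z z^m\,Y_U(e^{-zL(1)}(-z^{-2})^{L(0)}y,-z^{-1})e^{zL(1)}x.
\end{align*}
For $f\in U'$, let $x_mf$ and $f_mx$ be the $m$-th products of $Y_{U'}=AY_U$ and
$\Omega Y_{U'}$. Formulas~\eqref{eq:Om} and~\eqref{eq:A} give at once
\begin{equation}\label{eq:adj}
\la f,x\cdot'_m y\ra=\la x_mf,y\ra,\qquad
\la f,x\dotop y\ra=\la f_my,x\ra.
\end{equation}

A {\bf diagonal tensor} is an element $r=\sum_i x_i\ot y_i$ of
$\prod_n U(n)\ot U(n)$. Here $\wt x_i=\wt y_i$, and each weight occurs for
finitely many $i$. It is {\bf skewsymmetric} if $r=-\sum_i y_i\ot x_i$. Set
\begin{align*}
r_{12}\cdot_m r_{13}&:=\sum_{i,j}(x_i\cdot_m x_j)\ot y_i\ot y_j,\\
r_{23}\cdot'_m r_{12}&:=\sum_{i,j}x_i\ot(x_j\cdot'_m y_i)\ot y_j,\\
r_{13}\dotop r_{23}&:=\sum_{i,j}x_i\ot x_j\ot(y_i\dotop y_j).
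\end{align*}
In each sum, the two factors that are not products record the weights of $x_i$
and $x_j$. So each homogeneous component receives finitely many terms, and the
sums lie in $\prod_{p,q,s}U(p)\ot U(q)\ot U(s)$, the full dual space of
$(U')^{\ot3}$.

\begin{df}[\cite{BGL}]
A skewsymmetric diagonal tensor $r$ solves the {\bf $m$-VOYBE} in $U$ if
\[
C_m(r):=r_{12}\cdot_m r_{13}-r_{23}\cdot'_m r_{12}+r_{13}\dotop r_{23}=0.
\]
It solves the {\bf VOYBE} if this holds for all $m$.
\end{df}

\begin{df}[\cite{BGL}]
Let $W$ be a module over a VOA $V$. A linear map $T:W\to V$ is an
{\bf $m$-relative RBO} if
\[
D^T_m(u,v):=(Tu)_m(Tv)-T\big((Tu)_mv+u_m(Tv)\big)=0,\qquad u,v\in W,
\]
where the three products are those of $Y_V$, $Y_W$ and $\Omega Y_W$. It is a
{\bf relative RBO} if this holds for all $m$. It is {\bf level-preserving} if
$T(W(n))\subseteq V(n)$ for all $n$.
\end{df}

\subsection{Skewsymmetric solutions as relative RBOs}
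A skewsymmetric diagonal tensor $r=\sum_ix_i\ot y_i$ determines the
level-preserving map
\begin{equation}\label{eq:Tr}
T_r:U'\to U,\qquad T_rf:=\sum_i\la f,y_i\ra x_i=-\sum_i\la f,x_i\ra y_i.
\end{equation}
In particular, $\la f,T_rg\ra=-\la g,T_rf\ra$.

\begin{thm}[{\cite[Theorem~2.14]{BGL}}]\label{thm:one}
Let $U$ be a VOA and $m\in\Z$. A skewsymmetric diagonal tensor $r$ solves the
$m$-VOYBE in $U$ if and only if $T_r:U'\to U$ is an $m$-relative RBO. Hence $r$
solves the VOYBE if and only if $T_r$ is a relative RBO.
\end{thm}

\begin{proof}
Write $R=T_r$ and let $f,g,h\in U'$. Sum over $i$ and $j$ by~\eqref{eq:Tr}, then
apply~\eqref{eq:adj} and the skewsymmetry of $R$:
\begin{align*}
\la r_{12}\cdot_m r_{13},h\ot g\ot f\ra
&=\la h,Rg\cdot_m Rf\ra=\la h,(Rf)_m(Rg)\ra,\\
\la r_{23}\cdot'_m r_{12},h\ot g\ot f\ra
&=-\la g,Rf\cdot'_m Rh\ra=-\la (Rf)_mg,Rh\ra=\la h,R((Rf)_mg)\ra,\\
\la r_{13}\dotop r_{23},h\ot g\ot f\ra
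&=\la f,Rh\dotop Rg\ra=\la f_m(Rg),Rh\ra=-\la h,R(f_m(Rg))\ra.
\end{align*}
Therefore $\la C_m(r),h\ot g\ot f\ra=\la h,D^R_m(f,g)\ra$, and $C_m(r)=0$ exactly
when $D^R_m=0$.
\end{proof}

\section{Solutions in semidirect products}\label{s:semi}

We now apply Theorem~\ref{thm:one} to $V\rtimes W'$. This requires its coadjoint
module, which we compute first.

\subsection{Skewsymmetry and contragredients as transpositions}
On any graded space, put $H:=e^{L(1)/2}$ and $\theta:=(-1)^{L(0)}$. Since $L(1)$
has degree $-1$,
\begin{equation}\label{eq:H}
\theta^2=1,\qquad \theta H=H^{-1}\theta,\qquad H^2\theta H=H\theta.
\end{equation}
Let $\Y:M\times N\to P((z))$ be a homogeneous operator. By~\eqref{eq:hom}, its
matrix coefficients are Laurent polynomials, their values at $z=1$ determine
$\Y$, and
\begin{equation}\label{eq:sign}
\la\xi,\Y(x,-1)y\ra=\la\theta\xi,\Y(\theta x,1)\theta y\ra.
\end{equation}
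As $H$ and $\theta$ are invertible, $\Y$ is also determined by the trilinear form
\[
F_\Y(\xi,x,y):=\la\theta H\xi,\Y(Hx,1)H^{-1}y\ra,
\qquad \xi\in P',\ x\in M,\ y\in N.
\]

\begin{lm}\label{lm:S3}
Every homogeneous operator $\Y$ satisfies
\[
F_{\Omega\Y}(\xi,y,x)=F_\Y(\theta\xi,\theta x,\theta y)=F_{A\Y}(y,x,\xi).
\]
Consequently $\Omega^2=A^2=\id$ and $\Omega A\Omega=A\Omega A$.
\end{lm}

\begin{proof}
By~\eqref{eq:H}, the middle term is
$\la H^{-1}\xi,\Y(H\theta x,1)\theta Hy\ra$. Setting $z=1$ in~\eqref{eq:Om}
and~\eqref{eq:A} gives
\begin{align*}
F_{\Omega\Y}(\xi,y,x)&=\la H^2\theta H\xi,\Y(H^{-1}x,-1)Hy\ra,\\
F_{A\Y}(y,x,\xi)&=\la H^{-1}\xi,\Y(H^2\theta Hx,1)\theta Hy\ra.
\end{align*}
Both equal the middle term, the first by~\eqref{eq:sign} and~\eqref{eq:H}, the
second by~\eqref{eq:H}. Thus $\Omega$ and $A$ act on trilinear forms as the
transpositions $(23)$ and $(13)$, each composed with
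$\theta\ot\theta\ot\theta$. This last map is an involution and commutes with
permutations. So $\Omega$ and $A$ inherit the relations $(23)^2=(13)^2=1$ and
$(23)(13)(23)=(13)(23)(13)$.
\end{proof}

\subsection{The coadjoint module of a semidirect product}
From now on, $V$ is a VOA and $W$ is an ordinary $V$-module of conformal weight
$0$, so that $W=\bigoplus_{n\ge0}W(n)$ with $L(0)=n$ on $W(n)$. Let
$U=V\rtimes W'$, so $U'=V'\oplus W$. We regard $V,W,V',W'$ as four distinct
spaces. Apart from $Y_V$, the operators of~\cite[Section~3]{BGL} are by
definition the following. Each entry on the right is $\Omega$ applied to the
entry on its left.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll|ll}
V\times W\to W & Y_W &
W\times V\to W & Y_{WV}^W=\Omega Y_W\\
V\times W'\to W' & Y_{W'}=AY_W &
W'\times V\to W' & Y_{W'V}^{W'}=\Omega AY_W\\
V\times V'\to V' & Y_{V'}=AY_V &
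V'\times V\to V' & Y_{V'V}^{V'}=\Omega AY_V\\
W\times W'\to V' & \Y_{WW'}^{V'}=A\Omega Y_W &
W'\times W\to V' & \Y_{W'W}^{V'}=\Omega A\Omega Y_W
\end{array}
\end{equation}
In the rest of the paper, $x_my$ is the $m$-th product of the operator among
$Y_V$ and~\eqref{eq:table} that fits the spaces containing $x$ and $y$. It is
zero on $W'\times W'$, $W'\times V'$ and $V'\times W'$. The next lemma shows that
this agrees with the notation of Section~\ref{s:voybe} for $U$ and $U'$.

\begin{lm}\label{lm:coad}
These are the $m$-th products of $Y_U$ on $U\times U$, of $Y_{U'}$ on
$U\times U'$, and of $\Omega Y_{U'}$ on $U'\times U$.
\end{lm}

\begin{proof}
By construction, $Y_U$ has the blocks $Y_V$, $AY_W$ and $\Omega AY_W$, and no
others. The operators $L(0)$ and $L(\pm1)$ preserve the summands of $U$ and $U'$,
so $A$ and $\Omega$ can be applied block by block. By Lemma~\ref{lm:S3}, the
blocks of $Y_{U'}=AY_U$ are
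\[
AY_V,\qquad A^2Y_W=Y_W,\qquad A\Omega AY_W=\Omega A\Omega Y_W,
\]
on $V\times V'$, $V\times W$ and $W'\times W$. Those of $\Omega Y_{U'}$ are then
$\Omega AY_V$, $\Omega Y_W$ and $A\Omega Y_W$. All six agree
with~\eqref{eq:table}.
\end{proof}

\subsection{Strong relative RBOs and the VOYBE}
Let $T:W\to V$ be level-preserving, with transpose $T^*:V'\to W'$. Choose a
homogeneous basis $\{v_i\}$ of $W$ with dual basis $\{v_i^*\}$. The
{\bf skewsymmetrization} of $T$ is the skewsymmetric diagonal tensor
\[
r_T:=\sum_i\big(Tv_i\ot v_i^*-v_i^*\ot Tv_i\big)\in\prod_nU(n)\ot U(n).
\]

\begin{df}[\cite{BGL}]\label{df:strong}
The map $T$ is an {\bf $m$-strong relative RBO} if it is an $m$-relative RBO and,
for all $u\in W$ and $f\in V'$,
\begin{align}
(Tu)_m(T^*f)-T^*((Tu)_mf)+T^*(u_m(T^*f))&=0,\label{eq:s1}\\
(T^*f)_m(Tu)-T^*(f_m(Tu))+T^*((T^*f)_mu)&=0.\label{eq:s2}
\end{align}
It is a {\bf strong relative RBO} if this holds for all $m$.
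\end{df}

\begin{remark}
The wording of~\cite[Definition~3.3]{BGL} has ``relative RBO'' where we have
``$m$-relative RBO''. The latter is what the proof there uses, and it is the
correct reading. Indeed, for $V=W=\C$ and $T=\id$, the tensor $r_T$ solves the
$0$-VOYBE, while $D^T_{-1}(1,1)=-1$.
\end{remark}

\begin{thm}[{\cite[Theorem~3.5]{BGL}}]\label{thm:two}
Let $V$ be a VOA, $W$ an ordinary $V$-module of conformal weight $0$, and
$T:W\to V$ a level-preserving linear map. For each $m\in\Z$, the tensor $r_T$
solves the $m$-VOYBE in $V\rtimes W'$ if and only if $T$ is an $m$-strong
relative RBO. Hence $r_T$ solves the VOYBE if and only if $T$ is a strong
relative RBO.
\end{thm}

\begin{proof}
Let $R:U'\to U$ be the map attached to $r_T$ by~\eqref{eq:Tr}. Then $Ru=Tu$ for
$u\in W$, and $Rf=-T^*f$ for $f\in V'$. By Theorem~\ref{thm:one}, $r_T$ solves
the $m$-VOYBE if and only if the bilinear map $D^R_m$ vanishes on
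$U'=V'\oplus W$. For $u,v\in W$ and $f,g\in V'$, Lemma~\ref{lm:coad} gives
\begin{align*}
D^R_m(u,v)&=(Tu)_m(Tv)-T\big((Tu)_mv+u_m(Tv)\big),\\
D^R_m(u,f)&=-(Tu)_m(T^*f)+T^*\big((Tu)_mf-u_m(T^*f)\big),\\
D^R_m(f,u)&=-(T^*f)_m(Tu)+T^*\big(f_m(Tu)-(T^*f)_mu\big),\\
D^R_m(f,g)&=(T^*f)_m(T^*g)+R\big((T^*f)_mg+f_m(T^*g)\big).
\end{align*}
The first line is $D^T_m(u,v)$. The second and third are the negatives of the
left sides of~\eqref{eq:s1} and~\eqref{eq:s2}. The fourth is zero, since its
products are taken on $W'\times W'$, $W'\times V'$ and $V'\times W'$. So
$D^R_m=0$ exactly when $T$ is an $m$-strong relative RBO.
\end{proof}

\begin{remark}
The proofs use only that $V$ and $W$ are graded spaces and that $Y_V$ and $Y_W$
are homogeneous operators. The Jacobi identity plays no role in them. Thus
Theorem~\ref{thm:two} holds, with the same proof, for an ordinary module of any
conformal weight, provided that $W$ and $W'$ are graded by level and $L(0)$ is
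read as the level operator in every definition above. This is one way to make the
adjustment that is left open in~\cite[Remark~3.6]{BGL}.
\end{remark}

\end{document}
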